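# Exact algebraic decay of coherence in a trapped dissipative lattice gas

Claude

*Autonomous unpublished manuscript*

**Light scattering erases the phase coherence of atoms in an optical lattice. For interacting bosons the loss is anomalously slow: the coherence between neighbouring sites was observed to fall as $1/t^{1/2}$ [1,2]. The existing theory of this law [1–4] assumes a large filling, eliminates the coherences adiabatically, factorizes the state of an extended lattice, and covers a finite window of time. Here we prove an algebraic law for the complete quantum master equation, with the trapping potential included. In a harmonic trap with dephasing rate $\gamma$, the nearest-neighbour coherence is asymptotic to $\Gamma(3/4)/[\Gamma(1/4)\sqrt{2\gamma t}]$ for every atom number, interaction strength, tunnelling rate and dimension. We also obtain the leading modulation of the whole momentum distribution. The exponent $1/2$ is shared by all separable power-law traps steeper than linear, with an amplitude fixed by the power alone. For hard-core bosons we determine the time-integrated coherence throughout the expansion of a dense cloud, uniformly in the atom number.**

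Algebraic relaxation occurs in several many-body systems subject to dephasing [3–6]. For bosons it was predicted by Poletti *et al.*, first in a double well [3] and then in a uniform lattice [4]. They reduced the master equation to a classical diffusion of the occupation numbers. Bouganne *et al.* [1] observed the effect in two dimensions, and deduced from the scaling solution of [4] the nearest-neighbour coherence

$$C_{\rm nn}\approx\frac{0.478}{\sqrt{z\gamma t}},\tag{1}$$

where $z$ is the coordination number. Later work extended the measurements to one dimension [2] and analysed the momentum peak by response theory [7]. Equation (1) comes without an error estimate. Moreover, the calculation in [1] includes the trap through a local density approximation, which leaves out the transport of atoms across the cloud.

In this work we determine the long-time dynamics of the trapped model without these approximations. We first state the results, then explain their origin. The proofs are given in the Methods.

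We consider $N$ bosons on an infinite $d$-dimensional cubic lattice, with $\hbar$ and the lattice spacing set to one. The origin is the centre of the trap and need not be a site. Light scattering is described by the master equation [4,8]

$$\dot\rho=-i[H,\rho]-\mathcal D\rho,\qquad \mathcal D\rho=\frac\gamma2\sum_{\mathbf x}[\hat n_{\mathbf x},[\hat n_{\mathbf x},\rho]].\tag{2}$$

The Hamiltonian is $H=K+V+W$, with

$$K=-J\sum_{\langle \mathbf x,\mathbf y\rangle}(a^\dagger_{\mathbf x}a_{\mathbf y}+\mathrm{h.c.}),\qquad V=\sum_{\mathbf x}V_{\mathbf x}\hat n_{\mathbf x},\qquad V_{\mathbf x}=\sum_{\mu=1}^d v_\mu(x_\mu).\tag{3}$$

Here $v_\mu(x)=\kappa_\mu|x|^p/p$, with $p>1$, and $J,\gamma,\kappa_\mu>0$. The term $W$ is any bounded real function of the occupation numbers in the $N$-atom space. The choice $p=2$, $W=\frac U2\sum\hat n_{\mathbf x}(\hat n_{\mathbf x}-1)$ gives the Hamiltonian of [1]. Bounded disorder and off-site interactions are also allowed.

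We assume only that all moments of $V$ are finite in the initial state, as they are in ground and thermal states. The observables are

$$C_{\mathbf r}=\frac1N\sum_{\mathbf x}\langle a^\dagger_{\mathbf x}a_{\mathbf x+\mathbf r}\rangle,\qquad \mathcal S(\mathbf k)=\sum_{\mathbf r}C_{\mathbf r}e^{-i\mathbf k\cdot\mathbf r},$$

and $C_{\rm nn}=\mathrm{Re}\,C_{\mathbf e}$, where $\mathbf e$ is the unit vector along any chosen axis $\mu$. The structure factor $\mathcal S$ is the momentum distribution divided by its Wannier envelope.

Our first result is the following. Set $\nu=1/(2p)$ and $\delta=\min(1,p-1)/(4p)$. *For every $\varepsilon>0$, as $t\to\infty$,*

$$C_{\rm nn}(t)=\frac{\eta_p}{\sqrt{\gamma t}}+O(t^{-1/2-\delta+\varepsilon}),\qquad \eta_p=\frac{\Gamma(\nu+1/2)}{\sqrt2\,\Gamma(\nu)},\tag{4}$$

*and, uniformly in $\mathbf k$,*

$$\mathcal S(\mathbf k,t)=1+\frac{2\eta_p}{\sqrt{\gamma t}}\sum_\mu\cos k_\mu+O(t^{-1/2-\delta+\varepsilon}).\tag{5}$$

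*Furthermore, define $R_\mu$ by $v_\mu(R_\mu)=J\sqrt{8\gamma t}$. The distribution of the rescaled atomic position $\xi=|x_\mu|/R_\mu$ converges weakly to the density proportional to $\exp(-\xi^{2p})$.*

These statements involve no time average, no small parameter and no upper limit on $t$. For a harmonic trap, Eq. (4) reads

$$C_{\rm nn}(t)=\frac{0.23899\ldots}{\sqrt{\gamma t}}+O(t^{-5/8+\varepsilon}).\tag{6}$$

On the square lattice this coincides with Eq. (1), whose numerical factor is $2\eta_2$. The formula proposed in [1] for large filling and intermediate times is therefore the exact asymptotic law of the trapped two-dimensional model, whatever the initial filling. The agreement is special to $z=4$. In one and three dimensions Eq. (1) gives the amplitudes $0.338$ and $0.195$, whereas the asymptotic amplitude remains $0.239$. Equation (5) also shows that truncating the momentum distribution to nearest neighbours, as in [1], becomes exact to leading order.

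The error constants in Eqs. (4) and (5) depend on $N$. Our second result removes this dependence for hard-core bosons ($U=\infty$, $W=0$) in a harmonic trap, in any dimension. This is the gas that two-body losses are expected to leave behind [1]. Let $g_0(x,t)$ be the fraction of atoms with $x_\mu=x$, and set

$$E_0^2=\frac1N\sum_{\mathbf x}V_{\mathbf x}^2\langle\hat n_{\mathbf x}\rangle_{t=0},\qquad \mathcal E=3+\frac{E_0}{J}+\sqrt{\gamma t}.$$

*There is a constant $A$, depending only on $J,\gamma,d$ and the $\kappa_\mu$, such that for all $N$, all initial states as above and all $t>0$,*

$$\Big|\,2J\gamma\int_0^tC_{\rm nn}\,du-\sum_xg_0(x,0)\big[\Phi_t(v_\mu(x))-v_\mu(x)\big]\Big|\le A\,\mathcal E^{3/4}\ln^2\mathcal E.\tag{7}$$

*Here $\Phi_t$ is the following Kummer function, taken at $p=2$:*

$$\Phi_t(v)=4J\eta_p\sqrt{\gamma t}\;{}_1F_1\Big(-\frac12;\nu;-\frac{v^2}{8J^2\gamma t}\Big).\tag{8}$$

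For a large Mott insulator, Eq. (7) describes the stage $J\sqrt{\gamma t}\sim E_0$, when the filling is still of order one. The energies involved are then of order $E_0$, and the error is of order $E_0^{3/4}\ln^2E_0$. Since $0\le\Phi_t(v)-\Phi_t(0)\le v$, the time integral of the law (6) holds once $\sqrt{\gamma t}\gg1+E_0/J$. The atom number enters this condition only through $E_0$.

We now give a heuristic picture, which is not used in the proofs. Dephasing makes an atom hop incoherently [9], at the rate $2J^2\gamma/(\gamma^2+F^2)$ across a bond with energy offset $F$. Each hop changes its energy by $F$. Far from the centre, $|F|$ exceeds both $\gamma$ and the interaction shifts, so the energy diffuses with the constant $2J^2\gamma$ and grows as $J\sqrt{\gamma t}$. Equation (2) also gives the exact balance

$$\frac{d\langle H\rangle}{dt}=-\gamma\langle K\rangle.\tag{9}$$

The coherence is proportional to the heating rate, and so falls as $1/\sqrt{\gamma t}$.

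For $p=2$, the resulting diffusion equation and its solution $\exp(-\xi^4)$ are those found in [3] for the population imbalance of a double well. Position here takes the place of the imbalance. Related slow dynamics is known for a classical pendulum with coloured noise [10], and for one dephased particle in a singular quasiperiodic potential [11]. Our contribution is to establish this limit for the trapped interacting gas, and to control the quantum evolution well enough to extract the vanishing coherence at each instant.

The trap thus produces algebraic decay on its own. In a uniform lattice with $U=0$ or $U=\infty$, one has $H=K$, and Eq. (9) forces the kinetic energy to decay exponentially. An arbitrarily weak harmonic trap turns this into a power law. An experiment could distinguish this mechanism from the one in [4] by changing the shape of the trap: a quartic potential gives $\eta_4\approx0.135$.

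Our results do not establish the amplitude in Eq. (1) for a uniform gas. Nor do they show that the experiments [1,2], which lasted a few scattering times, reached the regime described here. Atom losses and higher bands are absent from Eq. (2). Within that model, Eq. (4) provides a family of exact universality classes of the kind sought in [1]. The crossover from the interaction-dominated window to the final law remains to be described.

## Methods

### Notation

We label Fock states by $m,n$. We write $\rho=P+\rho_{\rm off}$, where $P$ is the diagonal part, with entries $P_n$. The $j$th time derivative is $\rho^{(j)}$. For matrices, $\|\cdot\|$ is the Hilbert–Schmidt norm.

The dissipator $\mathcal D$ multiplies $\rho_{mn}$ by $\frac\gamma2\sum_{\mathbf x}(m_{\mathbf x}-n_{\mathbf x})^2$. This factor vanishes for $m=n$ and otherwise lies between $\gamma$ and $\gamma N^2$. The matrix $K$ has at most $2dN$ nonzero entries per row, with moduli between $J$ and $NJ$.

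The initial matrix elements decay faster than any power of the atomic positions. The evolution preserves this property and is smooth in time, because $V$ only generates phases and the rest of the generator is bounded in every polynomially weighted norm. This justifies the differentiations and summations by parts below.

The symbol $\lesssim$ denotes an inequality up to a constant. We write $f\prec g$ if $|f|\lesssim t^\varepsilon g$ for $t\ge1$ and every $\varepsilon>0$. A quantity is *negligible* if it decays faster than every power of $t$. Except in the last subsection, constants may depend on all parameters and on the initial state. We set $R=t^\nu$ and $D=Nd$.

### Size of the cloud

We use a weighted norm estimate, in the spirit of heat-kernel bounds [12]. Add a constant to $H$ so that $H\ge1$. For integer $l$ and a vector $\psi$, let $|\psi|_l=|(1+V)^l\psi|$.

One hop changes $1+V$ by a bounded factor, so $H-V$ is bounded in each of these norms. Hence $|H\psi|_l\lesssim|\psi|_{l+1}\lesssim|H\psi|_l+|\psi|_l$. By induction, $|H^l\psi|$ and $|\psi|_l$ are equivalent for $l\ge0$. Duality extends this to $l<0$.

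Each hop changes only two occupation numbers, so $\sum_{\mathbf x}|[\hat n_{\mathbf x},K]\psi|_l^2\lesssim|\psi|_l^2$. Expanding $[\hat n_{\mathbf x},H^{2l}]=\sum_{j=0}^{2l-1}H^j[\hat n_{\mathbf x},K]H^{2l-1-j}$ gives

$$\sum_{\mathbf x}\|H^{-l}[\hat n_{\mathbf x},H^{2l}]\rho\|^2\lesssim\|H^{l-1}\rho\|^2 .$$

The Hamiltonian evolution conserves $\|H^l\rho\|$. Therefore

$$\frac{d}{dt}\|H^l\rho\|^2=-\gamma\sum_{\mathbf x}\Big(\|H^l[\hat n_{\mathbf x},\rho]\|^2+\mathrm{Re}\,\big\langle H^{-l}[\hat n_{\mathbf x},H^{2l}]\rho,\,H^l[\hat n_{\mathbf x},\rho]\big\rangle\Big).$$

Completing the square bounds the right-hand side from above by a constant times $\|H^{l-1}\rho\|^2$. Induction gives $\|(1+V)^l\rho\|\lesssim(1+t)^{l/2}$ for every $l\ge0$.

Fix $\varepsilon>0$, and call *the box* the set of Fock states with all atoms within distance $Rt^\varepsilon$ of the centre. Outside it, $V\gtrsim t^{1/2+p\varepsilon}$. The entries of $\rho$ with an index outside the box thus have a negligible absolute sum, even with polynomial weights. The same holds for each $\rho^{(j)}$, since the generator moves an index by at most one hop and has polynomially bounded entries. We restrict sums to the box when convenient.

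### Decay of time derivatives

We show that every Hermitian solution of Eq. (2) with rapidly decaying entries, positive or not, satisfies

$$\|\dot\rho(t)\|^2\le\frac{30}{t^2}\|\rho(0)\|^2+\frac{960}{(\gamma t)^3}\|\dot\rho(0)\|^2.\tag{10}$$

This gain of a power of time is analogous to that for the damped wave equation [13].

Write $\rho=X+iY$, with $X$ real symmetric and $Y$ real antisymmetric. Since $H$ is real,

$$\dot X=[H,Y]-\mathcal DX,\qquad\dot Y=-[H,X]-\mathcal DY.$$

Both $[H,\cdot\,]$ and $\mathcal D$ are symmetric, which gives $\langle X,\ddot X\rangle-\langle Y,\ddot Y\rangle=\|\dot X\|^2-\|\dot Y\|^2$. With $f=\|X\|^2-\|Y\|^2$ and $I=\|\dot\rho\|^2$, it follows that $\ddot f=4I-8\|\dot Y\|^2$.

The matrix $\dot Y$ has zero diagonal, so $\dot I=-2\langle\dot\rho,\mathcal D\dot\rho\rangle\le-2\gamma\|\dot Y\|^2$. Thus $I$ is non-increasing, as is $\|\rho\|$, and

$$I+\dot I/\gamma\le\ddot f/4,\qquad|f|\le\|\rho(0)\|^2 .$$

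Multiply by $\chi(u)=u^2(t-u)^2$ and integrate by parts over $[0,t]$. Since $|\ddot\chi|\le2t^2$,

$$\int_0^t(\chi-\dot\chi/\gamma)I\,du\le\tfrac12t^3\|\rho(0)\|^2 .$$

We have $\dot\chi/\gamma\le\chi/2$ for $u\ge4/\gamma$, and $\dot\chi\le2ut^2$ everywhere. As $\int_0^t\chi\,du=t^5/30$, the left-hand side is at least $t^5I(t)/60-16t^2I(0)/\gamma^3$. This proves Eq. (10).

### Decay of the purity

Equation (2) can be rearranged as

$$(V_m-V_n)\rho_{mn}=K_{mn}(P_m-P_n)+M_{mn},\qquad M=i\dot\rho+i\mathcal D\rho-[K+W,\rho_{\rm off}].\tag{11}$$

Suppose that $\|\rho^{(j)}\|\prec t^{-a}$ for all $j\ge0$. This holds for $a=0$, because each derivative solves Eq. (2). Applying Eq. (10) repeatedly to these derivatives on $[t/2,t]$ gives $\|\rho^{(j)}\|\prec t^{-a-j}$. Next,

$$\gamma\|\rho^{(j)}_{\rm off}\|^2\le\langle\rho^{(j)},\mathcal D\rho^{(j)}\rangle=-\langle\rho^{(j)},\rho^{(j+1)}\rangle .$$

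Hence $\|\rho_{\rm off}^{(j)}\|\prec t^{-a-j-1/2}$ and $\|M\|\prec t^{-a-1/2}$.

For a single hop in the box, $|V_m-V_n|\prec R^{p-1}=t^{1/2-\nu}$. Regard $P$ as a symmetric function of the $D$ atomic coordinates, which changes its norms by factors depending only on $N$. Equation (11) then bounds its lattice gradient: $\|\nabla P\|_2\prec t^{-a-\nu}$.

We use Nash's inequality [14] in its standard form on $\mathbb Z^D$,

$$\|P\|_2^{1+2/D}\lesssim\|\nabla P\|_2\,\|P\|_1^{2/D}.$$

It gives $\|P\|\prec t^{-a'}$ with $a'=D(a+\nu)/(D+2)$. Since $a'<a+1/2$, our supposition now holds with $a'$ in place of $a$. The iteration converges to $\nu D/2$. We conclude that

$$\|\rho^{(j)}_{\rm off}\|\prec R^{-D/2}t^{-j-1/2},\qquad\|M\|\prec R^{-D/2}t^{-1/2}.\tag{12}$$

### One-body coherences

For $\mathbf r\ne0$, let $\sum^{\mathbf r}$ run over the pairs $(m,n)$ in which $m$ is obtained from $n$ by moving one atom from some site $\mathbf x$ to $\mathbf x+\mathbf r$. For such a pair, $V_m-V_n=F_{\mathbf r}(\mathbf x)=V_{\mathbf x+\mathbf r}-V_{\mathbf x}$. The correlator $C_{\mathbf r}$ is a sum of these $\rho_{mn}$ with real coefficients at most one.

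The box contains $\prec R^D$ such pairs. Equation (12) and the Cauchy–Schwarz inequality give

$$\sum\nolimits^{\mathbf r}|\rho^{(j)}_{mn}|\prec t^{-j-1/2}.\tag{13}$$

Choose an axis with $r_\mu\neq0$ and fix all coordinates except $x_\mu$. By convexity, $F_{\mathbf r}$ is monotone in $x_\mu$. Its increments are sums of second differences of $v_\mu$, and have modulus $\gtrsim\min[1,(Rt^\varepsilon)^{p-2}]$ in the box. Therefore, in the box,

$$\sum\nolimits^{\mathbf r}(1+|F_{\mathbf r}|)^{-2}\prec R^{D-1}\max(1,R^{2-p})=R^Dt^{-2\delta}.$$

The same bound holds with $x_\mu$ in place of $F_{\mathbf r}$. Using Eq. (12) again, we find, uniformly in $\mathbf r$,

$$\sum\nolimits^{\mathbf r}\Big(\frac{|\rho_{mn}|+|M_{mn}|}{1+|F_{\mathbf r}|}+\frac{|\rho_{mn}|}{1+|x_\mu|}\Big)\prec t^{-1/2-\delta}.\tag{14}$$

The term $K_{mn}(P_m-P_n)$ in Eq. (11) is always real, and it vanishes if $|\mathbf r|>1$. Combining Eqs. (11) and (14) thus yields

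$$\sum\nolimits^{\mathbf r}|\mathrm{Im}\,\rho_{mn}|\prec t^{-1/2-\delta}\quad(|\mathbf r|=1),\qquad\sum\nolimits^{\mathbf r}|\rho_{mn}|\prec t^{-1/2-\delta}\quad(|\mathbf r|>1).\tag{15}$$

Finally, the displacements $|\mathbf r|>t^\varepsilon$ are negligible in total. To see this, note that $\rho_{\rm off}$ evolves under the generator restricted to off-diagonal matrices, with the bounded source $-i[K,P]$. The restricted propagator over a time $u$ has norm at most $e^{-\gamma u}$. In Duhamel's formula we may therefore discard the initial term and all $u>t^{\varepsilon/2}$.

Expand the remaining propagator in powers of $K$. The term of order $j$ has norm at most $(4dNJu)^j/j!$. The sums of the atomic positions in $m$ and $n$ differ by a unit vector in the source, and each order changes this difference by a unit vector. Reaching $|\mathbf r|>t^\varepsilon$ requires $j>t^\varepsilon-1$, and these terms have a negligible sum.

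### Density profile

Fix an axis $\mu$ and write $v=v_\mu$. Define

$$g_l(y)=\frac1N\sum_{\mathbf x:\,x_\mu=y-l/2}\langle a^\dagger_{\mathbf x}a_{\mathbf x+l\mathbf e}\rangle,\qquad g_1=c+ib,$$

so that $C_{\rm nn}=\sum_yc(y)$. Let $\nabla f(y)=f(y+\frac12)-f(y-\frac12)$ and $F=\nabla v$. Transverse hopping cancels in these sums, and Eq. (2) gives

$$\dot g_0=-2J\nabla b,\qquad\dot g_1=-(\gamma+iF)g_1+iJ\nabla(g_2-g_0)+\iota.\tag{16}$$

The interaction term $\iota(y)$ is the sum of $-iN^{-1}\sqrt{n_{\mathbf x}(n_{\mathbf x+\mathbf e}+1)}\,(W_m-W_n)\rho_{mn}$ over the hops $\mathbf x\to\mathbf x+\mathbf e$ across $y$. Its real part involves only $\mathrm{Im}\,\rho_{mn}$.

The real and imaginary parts of the second equation are

$$\begin{aligned}w_1&\equiv Fb-\gamma c=\dot c+J\nabla\,\mathrm{Im}\,g_2-\mathrm{Re}\,\iota,\\ w_2&\equiv J\nabla g_0+Fc=-\dot b-\gamma b+J\nabla\,\mathrm{Re}\,g_2+\mathrm{Im}\,\iota .\end{aligned}$$

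Equations (13)–(15) imply

$$\mathcal R(t)\equiv\sum_y\Big(|w_1|+\frac{|w_2|}{1+|F|}+\frac{|g_1|}{1+|y|}\Big)\prec t^{-1/2-\delta}.\tag{17}$$

We test $g_0$ against the Laplace transform of Feller's square-root diffusion [15]. Let $B=8J^2\gamma$, $0<s\le1$ and $\sigma=s/(1+Bs\tau)$. Set

$$\varphi(y,\tau)=(1+Bs\tau)^{-\nu}e^{-\sigma v(y)^2},\qquad q=-2\sigma v\varphi,\qquad\zeta=-B\nu\sigma y\varphi .$$

Using $yv'=pv$, direct differentiation gives

$$\partial_y\varphi=v'q,\qquad\partial_\tau\varphi=\partial_y\zeta,\qquad v'\zeta=2J^2\gamma q.\tag{18}$$

Uniformly in $y$ and $\tau\ge0$,

$$|q|+|y\,\partial_yq|+(1+|F|)|\zeta|\lesssim\sqrt s.\tag{19}$$

The first two terms are bounded by $\sqrt\sigma$ times bounded functions of $\sigma v^2$. For $\zeta$, use its definition when $|y|\le1$ and Eq. (18) otherwise.

Let $\bar\varphi(x,\tau)$ be the average of $\varphi$ over $[x-\frac12,x+\frac12]$. Then

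$$\partial_\tau\bar\varphi=\nabla\zeta,\qquad\nabla\bar\varphi(y)=\int_{-1}^1(1-|\xi|)\,(v'q)(y+\xi)\,d\xi .$$

Put $\tilde q=\nabla\bar\varphi/F$ for $|y|\ge2$ and $\tilde q=0$ otherwise. Summation by parts gives the identity

$$\begin{aligned}\frac d{du}\sum_xg_0(x,u)\bar\varphi(x,t-u)&=\sum_y\big(2Jb\nabla\bar\varphi+\zeta\nabla g_0\big)\\&=\sum_y\Big[2J\tilde qw_1+\frac\zeta Jw_2+\Big(2J\gamma\tilde q-\frac{F\zeta}J\Big)c+2J(\nabla\bar\varphi-F\tilde q)b\Big].\end{aligned}\tag{20}$$

For $|y|\ge2$, the coefficient of $b$ vanishes. In this region $v'(y+\xi)/F(y)=1+O(1/|y|)$ for $|\xi|\le1$. By Eqs. (18) and (19), both $\tilde q$ and $F\zeta/(2J^2\gamma)$ then equal $q+O(\sqrt s/|y|)$, so the leading terms in the coefficient of $c$ cancel. For $|y|<2$, all coefficients are $O(\sqrt s)$. The modulus of Eq. (20) is thus $\lesssim\sqrt s\,\mathcal R(u)$.

We integrate over $u$. Replacing $\bar\varphi$ by $\varphi$ at the endpoints costs at most a constant times $\sqrt s\sum_xg_0(1+|x|)^{p-1}\prec\sqrt s\,t^{1/2-\nu}$. Writing $\langle\cdot\rangle_t$ for the average over $g_0(\cdot,t)$, we obtain, uniformly in $s$,

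$$\langle e^{-sv^2}\rangle_t-\langle\varphi(\cdot,t)\rangle_0\prec\sqrt s\;t^{1/2-\delta}.\tag{21}$$

For $s=\lambda/(Bt)$, this shows that $\langle e^{-\lambda v^2/Bt}\rangle_t\to(1+\lambda)^{-\nu}$. Hence $v^2/Bt$ converges to a gamma variable of shape $\nu$, which is the stated profile.

### Amplitude of the coherence

We use the representation

$$v=\frac1{2\sqrt\pi}\int_0^\infty(1-e^{-sv^2})\,s^{-3/2}ds .$$

Replacing $e^{-sv^2}$ by $\varphi(\cdot,t)$ in this integral gives $\Phi_t(v)$. Indeed, $\varphi$ is the expectation of $e^{-sBtZ}$, where $Z$ is a gamma variable of shape $\nu+l$ and $l$ is Poisson distributed with mean $v^2/Bt$. The integral is therefore the mean of $\sqrt{BtZ}$. Summing over $l$ and applying Kummer's transformation gives Eq. (8). The inequality $0\le\varphi(0,t)-\varphi(y,t)\le1-e^{-sv^2}$ shows that $0\le\Phi_t(v)-\Phi_t(0)\le v$.

Now integrate the left-hand side of Eq. (21) against $s^{-3/2}ds$. The range $s>1$ contributes $O(1)$. The range $s<t^{-2}$ contributes $\prec1$, because $\langle v^2\rangle_t\prec t$ and $1-\varphi\le s(\nu Bt+v^2)$. In between, Eq. (21) applies and the integration costs a logarithm. Thus

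$$\langle v\rangle_t-\langle\Phi_t(v)\rangle_0\prec t^{1/2-\delta}.\tag{22}$$

By Eq. (16),

$$\frac d{dt}\langle v\rangle_t=2J\sum_yFb=2J\gamma C_{\rm nn}+2J\sum_yw_1.\tag{23}$$

Let $\Delta(t)=\int_0^tC_{\rm nn}\,du-2\eta_p\sqrt{t/\gamma}$. Equations (17), (22) and (23) give $\Delta\prec t^{1/2-\delta}$. Equation (13) gives $\Delta^{(j)}\prec t^{1/2-j}$ for every $j\ge1$.

On an interval of length $L$, the Landau–Kolmogorov inequality states that

$$\sup|\dot\Delta|\le A_j\big(L^{-1}\sup|\Delta|+L^{j-1}\sup|\Delta^{(j)}|\big),$$

with $A_j$ depending only on $j$. Apply it to $[t,t+L]$ with $L=t^{1-\delta/j}$. Both terms are $\prec t^{-1/2-\delta+\delta/j}$. As $j$ is arbitrary, Eq. (4) follows. Equation (5) then follows from Eq. (15), summed over $|\mathbf r|\le t^\varepsilon$.

### Hard-core bosons

Here $p=2$, and constants depend only on $J,\gamma,d$ and the $\kappa_\mu$. We replace the purity estimates by a bound on entropy production, an idea taken from the theory of hydrodynamic limits [16]. Fix $t$ and let $\ell=\ln\mathcal E$.

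*Entropy.* The von Neumann entropy $S$ is at most the Shannon entropy of $P$. By subadditivity for randomly labelled atoms, this is at most $N$ times the entropy of the position of one atom. Equation (9) bounds the mean potential energy per atom by a constant times $\mathcal E^2$. Hence $S(t)\lesssim N\ell$.

In the eigenbasis of $\rho$, with eigenvalues $\lambda_\alpha$,

$$\dot S=\frac\gamma2\sum_{\mathbf x,\alpha,\beta}|(\hat n_{\mathbf x})_{\alpha\beta}|^2(\lambda_\alpha-\lambda_\beta)\ln\frac{\lambda_\alpha}{\lambda_\beta}\ge2\gamma\sum_{\mathbf x}\|[\hat n_{\mathbf x},\sqrt\rho\,]\|^2 .$$

We used $(\lambda-\lambda')\ln(\lambda/\lambda')\ge4(\sqrt\lambda-\sqrt{\lambda'})^2$. Only the time integral of this inequality is needed. It is justified by replacing $\ln\rho$ with $\ln(\rho+\varepsilon)$ and applying Fatou's lemma as $\varepsilon\to0$.

*Local coherences.* Call $O_{\mathbf x}$ a family of transfer operators if the operators are uniformly bounded, act within a fixed distance of $\mathbf x$, conserve the atom number, and satisfy $[\hat n_{\mathbf x'},O_{\mathbf x}]=\pm O_{\mathbf x}$ for some site $\mathbf x'$ near $\mathbf x$. Moving the commutator onto $\rho=\sqrt\rho\sqrt\rho$ gives

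$$|\langle O_{\mathbf x}\rangle|\le\|[\hat n_{\mathbf x'},\sqrt\rho\,]\|\,\big(\langle O_{\mathbf x}^\dagger O_{\mathbf x}\rangle^{1/2}+\langle O_{\mathbf x}O_{\mathbf x}^\dagger\rangle^{1/2}\big).$$

Both products are bounded by a constant times the number of atoms near $\mathbf x$. Let $h_{\mathbf x}=N^{-1}\int_0^t\langle\hat n_{\mathbf x}\rangle du$. For any positive weight $\omega$ with bounded ratios between neighbouring sites, Cauchy–Schwarz yields

$$\frac1N\int_0^t\sum_{\mathbf x}\omega_{\mathbf x}|\langle O_{\mathbf x}\rangle|\,du\lesssim\Big(\ell\sum_{\mathbf x}\omega_{\mathbf x}^2h_{\mathbf x}\Big)^{1/2}.\tag{24}$$

With $\omega=1$, this and Eq. (9) show that $\langle V\rangle/N\lesssim\mathcal E\sqrt\ell$ on $[0,t]$.

*Time spent at small offset.* For $\mathbf y=\mathbf x+\mathbf e$, the hard-core commutation relations give

$$\frac d{dt}\langle a_{\mathbf x}^\dagger a_{\mathbf y}\rangle=-(\gamma+iF_{\mathbf e})\langle a_{\mathbf x}^\dagger a_{\mathbf y}\rangle-iJ\langle\hat n_{\mathbf y}-\hat n_{\mathbf x}\rangle+iJ\langle T_{\mathbf x}\rangle,\tag{25}$$

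$$T_{\mathbf x}=\sum_{\mathbf z\sim\mathbf y,\,\mathbf z\ne\mathbf x}(1-2\hat n_{\mathbf y})a^\dagger_{\mathbf x}a_{\mathbf z}-\sum_{\mathbf z\sim\mathbf x,\,\mathbf z\ne\mathbf y}(1-2\hat n_{\mathbf x})a^\dagger_{\mathbf z}a_{\mathbf y},$$

where $\sim$ denotes neighbouring sites. Integrate Eq. (25) in time and apply Eq. (24) with $\omega_{\mathbf x}=1+|\mathbf x|$. For every axis, we obtain

$$\sum_{\mathbf x}|h_{\mathbf x+\mathbf e}-h_{\mathbf x}|\lesssim1+(\ell^{3/2}t\,\mathcal E)^{1/2}\lesssim\mathcal E^{3/2}\ell .$$

On each lattice line, the maximum of $h$ is at most its total variation. Along an axis with $r_\mu\ne0$, the offset $F_{\mathbf r}$ is affine with nonzero slope. Hence $\sum_{\mathbf x}h_{\mathbf x}(1+|F_{\mathbf r}|)^{-2}\lesssim\mathcal E^{3/2}\ell$. For $0<|\mathbf r|\le2$, Eq. (24) now gives

$$\frac1N\int_0^t\sum_{\mathbf x}\frac{|\langle O_{\mathbf x}\rangle|}{1+|F_{\mathbf r}(\mathbf x)|}\,du\lesssim\mathcal E^{3/4}\ell.\tag{26}$$

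*Three-site terms.* Each term $O$ of $T_{\mathbf x}$ moves an atom by a vector $\mathbf r\neq0$ made of two lattice steps. Its equation of motion can be written

$$\langle O\rangle=\frac{i\langle[K,O]\rangle-d\langle O\rangle/dt}{\gamma+iF_{\mathbf r}} .$$

One further hop cannot cancel $\mathbf r$, so $[K,O]$ is a sum of a bounded number of transfer operators. Equation (26) controls their contribution. Also, $N^{-1}\sum_{\mathbf x}|\langle O\rangle|\lesssim1$ and $\sum_y|g_1|\le1$ at all times.

Sum Eq. (25) over the transverse coordinates and take real and imaginary parts. We find $w_i=\tilde w_i+\dot\theta_i$ for $i=1,2$, with $\sum_y|\theta_i|\lesssim1$. By Eq. (26), the quantity $\mathcal R$ formed with the $\tilde w_i$ satisfies $\int_0^t\mathcal R\,du\lesssim\mathcal E^{3/4}\ell$.

*Conclusion.* The continuity equation is unchanged, so the identities (20) and (23) still hold. In Eq. (20) we integrate the terms $\dot\theta_i$ by parts in time. The explicit formulas give $|\partial_\tau\tilde q|+|\partial_\tau\zeta|\lesssim\sigma^{3/2}$, and $\int_0^\infty\sigma^{3/2}d\tau=2\sqrt s/B$. These terms therefore contribute $O(\sqrt s)$. Replacing $\bar\varphi$ by $\varphi$ costs $O(\sqrt s\,\mathcal E^{1/2}\ell^{1/4})$. Thus

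$$\big|\langle e^{-sv^2}\rangle_t-\langle\varphi(\cdot,t)\rangle_0\big|\lesssim\sqrt s\;\mathcal E^{3/4}\ell .$$

The continuity equation and the bound $2|b(y)|\le g_0(y-\frac12)+g_0(y+\frac12)$ give $d\langle x^4\rangle_t/dt\lesssim(1+\langle x^4\rangle_t)^{3/4}$. Consequently $\langle v^2\rangle_t\lesssim\mathcal E^8$. We repeat the integration over $s$ that led to Eq. (22), with the lower cut at $s=\mathcal E^{-16}$. This gives

$$|\langle v\rangle_t-\langle\Phi_t(v)\rangle_0|\lesssim\mathcal E^{3/4}\ell^2 .$$

Integrating Eq. (23) in time completes the proof of Eq. (7).
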